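\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Pareto}{Pareto}

\title{Extinction and survival of the contact process\\ on random geometric graphs with long edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether the contact process on a spatial random graph with unbounded degrees has a subcritical phase. We prove that it does for long-range percolation and the soft random geometric graph in every dimension, as soon as the expected degree $D$ is finite: the critical rate is at least $1/(eD)$. We then consider vertex and edge marks with polynomial tails of exponents $\alpha$ and $\beta$, which covers the Boolean model, the soft Boolean model and continuum scale-free percolation. For $d\ge2$, $\beta\ne2d$ and intensities above the percolation threshold of the Gilbert graph, a subcritical phase exists if and only if $\alpha>d^2$ and $\beta>2d$.
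\end{abstract}

\tableofcontents

\section{Introduction}

On a graph of bounded degree, an infection that spreads slowly enough dies out. Is the same true for a random geometric graph, whose degrees and edge lengths may be unbounded?

In the contact process, an infected vertex recovers at rate $1$ and infects each neighbour at rate $\lambda$. Let $\lambda_c$ be the infimum of the rates at which an infection started from a single vertex can survive forever. If the graph has an infinite component, then $\lambda_c<\infty$. The difficulty is to decide whether $\lambda_c>0$, since a vertex of degree $k$ keeps the infection alive for a time exponential in $k$. M\'enard and Singh \cite{MS} proved $\lambda_c>0$ for the Gilbert graph and the Poisson--Delaunay graph, by means of percolation by cumulative merging. For Galton--Watson trees, Huang and Durrett \cite{HD} and Bhamidi, Nam, Nguyen and Sly \cite{BNNS} showed that $\lambda_c>0$ exactly when the offspring law has an exponential moment. In the configuration model, no power law admits a subcritical phase \cite{CD}.

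For spatial graphs with polynomially decaying connection probabilities, the extinction results we know of are one-dimensional. Can \cite{Can} treated long-range percolation on $\Z$ with edge probabilities $|y-z|^{-s}$ for large $s$. Jahnel, L\"uchtrath and M\"onch \cite{JLM} and Gomes, Hil\'ario, de Lima and Mountford \cite{GHLM} extended this to all $s>2$. This left open $1<s\le2$ on the line, and every exponent in dimensions $d\ge2$.

In the opposite direction, $\lambda_c=0$ on hyperbolic random graphs with infinite degree variance \cite{LMSV}, and on other ultrasmall geometric graphs \cite{GG}. The paper \cite{JLM} shows that power-law degrees are compatible with a subcritical phase on the line, and that sufficiently heavy degree tails rule it out in higher dimensions. Its authors suggest that the dividing line is the $d$-th moment of the degree.

We address both problems in the general model of D\"oring and Nagy \cite{DN}, taken here on all of $\R^d$. The vertices form a Poisson process of intensity $t$. They carry i.i.d.\ marks $R_y$, pairs of vertices carry i.i.d.\ marks $W_{y,z}$, and $y,z$ are adjacent if $\|y-z\|\le\varphi(R_y,R_z,W_{y,z})$. Write $t_c$ for the critical intensity of the Gilbert graph $\varphi\equiv1$.

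\begin{main}[Existence of a subcritical phase]\label{thm:A}
The following hold almost surely.
\begin{enumerate}[label=\roman*)]
\item Let $d\ge1$. For long-range percolation on $\Z^d$, and for the soft random geometric graph $\varphi=W_{y,z}$, with any finite expected degree $D$, we have $\lambda_c\ge1/(eD)$.
\item Let $d\ge2$. Let the vertex and edge marks be $\Pareto(\alpha)$ and $\Pareto(\beta)$ distributed, where $d<\alpha<\infty$ and $d<\beta\le\infty$, and assume that for some constant $c$,
\begin{equation}\label{eq:kernel}
\max\{R_y,R_z\}\,W_{y,z}\le\varphi(R_y,R_z,W_{y,z})\le c\,R_yR_zW_{y,z}.
\end{equation}
If $\alpha>d^2$ and $\beta>2d$, then $\lambda_c>0$ for every $t>0$. If $\alpha\le d^2$ or $\beta<2d$, then $\lambda_c=0$ for every $t>t_c$.
\end{enumerate}
\end{main}

In ii) the degree has tail exponent $\alpha/d$, so $\alpha>d^2$ means that its $d$-th moment is finite. For these models the suggestion of \cite{JLM} is therefore correct when $\beta>2d$, whereas for $\beta<2d$ no polynomial moment is enough.

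The extinction statements rest on a reduction to a subgraph count. For a vertex $o$ of a graph, let $a_n(o)$ be the number of subtrees, not necessarily induced, that have $n$ vertices and contain $o$. Let $\zeta_o$ be the extinction time of the infection started from $o$.

\begin{main}[Extinction time and subtrees]\label{thm:B}
On every locally finite graph,
\[\bE\,\zeta_o\le Z_o(\lambda):=\sum_{n\ge1}a_n(o)\lambda^{n-1}.\]
If $\sum_{y\in V}\deg y\le M|V|$ for all sufficiently large finite connected sets $V\ni o$, then $Z_o(\lambda)<\infty$ for $\lambda<1/(eM)$.
\end{main}

Section~\ref{sec:prelim} fixes the models and notation, and Section~\ref{sec:soft} proves Theorem~\ref{thm:A}\,i). Section~\ref{sec:marked} treats vertex marks. If these are heavy-tailed, rare hubs make $\EE a_n(o)$ infinite for large $n$. D\"oring and Nagy \cite{DN} meet a similar distortion in their study of planarity, and, like them, we allow only edge lengths or marks up to a level $s$, and derive a recurrence for the resulting functions of $s$. A recurrence in the maximal edge length, \eqref{eq:rec-length}, gives extinction. A recurrence in the maximal mark, \eqref{eq:rec-mark}, gives survival up to and including the exponent $\alpha=d^2$. Section~\ref{sec:general}, which does not depend on the two preceding sections, proves Theorem~\ref{thm:B} and applies it to the uniform infinite planar triangulation. Section~\ref{sec:discussion} lists the cases that remain open.

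\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Poisson processes and markings}

Let $\eta$ be a Poisson process of intensity $t$ in $\R^d$, and let $\kappa_d$ be the volume of the unit ball. The marks $R_y\ge1$ and $W_{y,z}=W_{z,y}\ge0$ are independent copies of random variables $R$ and $W$. The \emph{typical vertex} is a point added at the origin, with independent marks. By the Mecke formula \cite[Theorem~4.4]{LP}, the expectation of a sum over $k$-tuples of distinct points is $t^k$ times the integral over their locations, with these points added to the process. In particular, an almost sure property of the typical vertex holds almost surely for all vertices.

\subsubsection*{Random graph models}

The function $\varphi$ is symmetric in its first two arguments, and $\G$ denotes the resulting graph. The $\Pareto(\alpha)$ law has tail $x^{-\alpha}$ for $x\ge1$, and $\Pareto(\infty)$ is the constant $1$. Condition \eqref{eq:kernel} covers the max-kernel model $\max\{R_y,R_z\}$ and the Boolean model $R_y+R_z$ (both with $\beta=\infty$), the soft Boolean model $(R_y+R_z)W_{y,z}$, and continuum scale-free percolation $R_yR_zW_{y,z}$. For $\alpha,\beta>d$ these graphs are locally finite. In long-range percolation, $y,z\in\Z^d$ are joined independently with a probability depending on $y-z$.

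We need two known estimates for the Gilbert graph with $d\ge2$ and intensity above $t_c$. Let $\cC$ be its infinite component, and let $\tilde x$ be the point of $\cC$ closest to $x\in\R^d$. There is $\rho<\infty$ such that for every $q$,
\begin{equation}\label{eq:gilbert}
\PP(\|\tilde x-x\|>r)\le C_qr^{-q},\qquad
\PP(\dist_\cC(\tilde x,\tilde y)>r)\le C_qr^{-q}\quad\text{if } r\ge\rho\|x-y\|,
\end{equation}
where $\dist$ is the graph distance. See Yao, Chen and Guo \cite{YCG}, who obtain exponential bounds.

\subsubsection*{The contact process}

We use the graphical construction \cite{Lig}. Each vertex has a Poisson process of recovery marks of rate $1$, and each directed edge has a Poisson process of arrows of rate $\lambda$. A vertex is infected at time $h$ if it is reached from the initial set by a path that runs forward in time, uses finitely many arrows and avoids the recovery marks. The process is increasing in the initial set and in the graph. We write $\tau(y,z)$ for the first time at which $z$ is infected, starting from $y$ alone. The symbols $\bP,\bE$ refer to the process on a fixed graph, and $\PP,\EE$ to the randomness of the graph.

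\subsubsection*{Asymptotic notation}

The constants $c,C>0$ may change from line to line. They may depend on the model and on $\lambda$, but not on the scale parameters. An event holds \emph{with overwhelming probability} in $L$ if its complement has probability $O(L^{-q})$ for every $q$. A \emph{dyadic} number is one of $1,2,4,\dots$.

\section{The soft random geometric graph and long-range percolation}\label{sec:soft}

The following statement contains Theorem~\ref{thm:A}\,i).

\begin{theorem}[Extinction with independent edges]\label{thm:soft}
Consider either a random graph on a countable set, with independent edges whose probabilities satisfy $\sum_zp_{y,z}\le D$ for all $y$, or the soft random geometric graph with $D=t\kappa_d\EE W^d<\infty$. Let $o$ be any vertex in the first case and the typical vertex in the second. Then
\[\EE\,\bE\,\zeta_o\le e\qquad\text{for all }\lambda\le\frac1{eD}.\]
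\end{theorem}

\begin{remark}
For $W\equiv1$ this is a quantitative form of the result of \cite{MS} on the Gilbert graph. The assumption $D<\infty$ in Theorem~\ref{thm:A}\,i) is the weakest possible, since otherwise all degrees are infinite.
\end{remark}

\begin{proof}
A subtree with $n$ vertices has $(n-1)!$ labellings in which $y_1=o$. In the first case this gives
\[\EE a_n(o)=\frac1{(n-1)!}\sum_T\ \sum_{y_2,\dots,y_n}\ \prod_{\{i,j\}\in T}p_{y_i,y_j},\]
where $T$ runs over the $n^{n-2}$ trees on $\{1,\dots,n\}$ and the $y_i$ are distinct. Summing over the position of a leaf other than $1$ removes that leaf and gives a factor of at most $D$. By induction, the inner sum is at most $D^{n-1}$. In the second case, the Mecke formula replaces each sum over $y_i$ by $t\int\dd y_i$, and each leaf again gives the factor $D$. By Theorem~\ref{thm:B},
\[\EE\,\bE\,\zeta_o\le\sum_{n\ge1}\frac{n^{n-1}}{n!}(\lambda D)^{n-1}\le e\sum_{n\ge1}\frac{n^{n-1}e^{-n}}{n!}=e.\qedhere\]
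\end{proof}

\section{Vertex marked random geometric graphs}\label{sec:marked}

\subsection{Extinction for light-tailed marks}

If the expected degree of a vertex, as a function of its mark, has an exponential moment, the first moment of $a_n(o)$ still suffices.

\begin{theorem}[Extinction with light-tailed marks]\label{thm:light}
Assume $\varphi\le R_yR_zW_{y,z}$, $\EE W^d<\infty$, and $\EE\exp(cR^d)<\infty$ for some $c>0$. Then $\lambda_c>0$ almost surely.
\end{theorem}

\begin{proof}
Put $w=(t\kappa_d\EE W^d)^{1/2}R^d$, and let $w_1,w_2,\dots$ be independent copies of $w$. Repeat the previous computation with the vertex marks fixed. An edge $\{i,j\}$ now gives a factor of at most $w_iw_j$. By the weighted Cayley formula, for $n\ge2$ and $\theta>0$,
\[\EE a_n(o)\le\frac{\EE\big[w_1\cdots w_n(w_1+\dots+w_n)^{n-2}\big]}{(n-1)!}\le\theta^{2-n}\big(\EE\,we^{\theta w}\big)^n.\]
For small $\theta$ the last expectation is finite, and Theorem~\ref{thm:B} applies.
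\end{proof}

\subsection{Extinction for heavy-tailed marks}

From here to the end of the section, $d\ge2$. After absorbing the constant of \eqref{eq:kernel} into $W$, the next theorem gives the first claim of Theorem~\ref{thm:A}\,ii).

\begin{theorem}[Extinction with heavy-tailed marks]\label{thm:heavy}
Assume $\varphi\le R_yR_zW_{y,z}$, and $\EE R^{\alpha_0}+\EE W^{\beta_0}<\infty$ for some $\alpha_0>d^2$ and $\beta_0>2d$. There is a constant $M$ such that almost surely, for every vertex $o$,
\[\sum_{y\in V}\deg y\le M|V|\]
for all sufficiently large finite connected sets $V\ni o$. Hence $\lambda_c\ge1/(eM)$.
\end{theorem}

Let $s$ be dyadic. An edge has \emph{scale} $s$ if its length lies in $(s/2,s]$, or in $[0,1]$ when $s=1$. An \emph{$s$-cube} is a set $Q=s(z+[0,1)^d)$ with $z\in\Z^d$, and its \emph{colour} is $z$ modulo $3$. Let $K(Q)$ be the number of edges of scale $s$ with an endpoint in $Q$. These edges lie in the concentric cube $Q^*$ of side $3s$, so $s$-cubes of the same colour have independent counts. Put
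\[\omega_s(k):=k+sk^{1-1/d}.\]
The first term accounts for the contribution of $k$ edges to the degrees. The second accounts for the length needed to connect their endpoints, because any $k$ points in a cube of side $s$ lie on a polygonal path of length at most $Csk^{1-1/d}$ \cite{Few}. A \emph{network} is a connected finite union of segments that contains the origin.

\begin{lemma}\label{lem:tail}
There is $\delta\in(0,1)$ such that for all dyadic $s,k$ and every $s$-cube $Q$,
\[\PP(K(Q)\ge k)\le C(sk)^{-\delta}\Big(\frac s{\omega_s(k)}\Big)^d.\]
\end{lemma}

\begin{lemma}\label{lem:network}
There is a constant $J_0$ such that almost surely, the following holds for all large dyadic $N$. For all dyadic $s,k$ with $sk>J_0$, every network of length at most $N$ meets at most
\[3^d(sk)^{-\delta/(2d)}\,\frac N{\omega_s(k)}\]
$s$-cubes with $K(Q)\ge k$.
\end{lemma}

We deduce the theorem before proving the lemmas.

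\begin{proof}[Proof of Theorem~\ref{thm:heavy}]
Let $V\ni o$ be finite and connected, with $|V|\ge2$. We measure the edges of length at most $s$ near $V$ by
\[F_s:=F_{s/2}+\sum_{Q\text{ an $s$-cube},\ Q\cap V\ne\emptyset}\omega_s(K(Q)),\qquad F_{1/2}:=0.\]
Let $F=F_{s^*}$, where $s^*$ is the largest scale of an edge incident to $V$. Then
\begin{equation}\label{eq:degsum}
|V|\le\sum_{y\in V}\deg y\le2F.
\end{equation}
For each cube $Q$ contributing to $F$, draw a path of length at most $CsK(Q)^{1-1/d}$ through the endpoints of the edges counted by $K(Q)$. Any two adjacent vertices of $V$ lie on a common path, so $V$ lies in one component of the union of the paths. Adding the segment from the origin to $o$, we obtain a network that contains $V$ and has length at most $C_0F+\|o\|$, where $C_0\ge1$ depends only on $d$. Let $N$ be dyadic with $N/2<C_0F+\|o\|\le N$. By \eqref{eq:degsum}, Lemma~\ref{lem:network} applies to $N$ once $|V|$ is large.

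Fix $J\ge J_0$. We have $\omega_s(K)\le2\sum_k\omega_s(k)\mathbf 1(K\ge k)$, the sum being over dyadic $k$. For $sk\le J$ we use that $V$ meets at most $|V|$ cubes, and for $sk>J$ we use Lemma~\ref{lem:network}. This yields the recurrence
\begin{equation}\label{eq:rec-length}
F_s\le F_{s/2}+A_s|V|+\varepsilon_sN,
\end{equation}
where
\[A_s=2\sum_{k\colon sk\le J}\omega_s(k),\qquad\varepsilon_s=2\cdot3^d\sum_{k\colon sk>J}(sk)^{-\delta/(2d)}.\]
Choose $J$ so large that $\sum_s\varepsilon_s\le1/(4C_0)$. Then $A=\sum_sA_s$ is a finite deterministic constant, and iterating \eqref{eq:rec-length} gives $F\le A|V|+F/2+\|o\|/2$. By \eqref{eq:degsum}, the degree sum is at most $4A|V|+2\|o\|$, so $M=4A+1$ works. The bound on $\lambda_c$ follows from Theorem~\ref{thm:B}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Since $\alpha_0>d^2$, we can decrease $\beta_0$ towards $2d$ so that
\[\varepsilon:=\min\{\beta_0-2d,\ 2\alpha_0-2d-\beta_0(d-1)\}>0.\]
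Write $K=K(Q)$. We first show that
\begin{equation}\label{eq:moments}
\EE K^{d-1}\le Cs^{-\varepsilon},\qquad\EE K^q\le C_qs^{dq}\quad\text{for all integers }q\ge1.
\end{equation}

At scale $s$, the marks can be cut off at $s$. Indeed, let $\bar R_y=\min\{R_y,s\}$. Given the marked vertices, Markov's inequality bounds the probability that $y,z$ form an edge of scale $s$ by
\[C\min\{1,R_yR_z/s\}^{\beta_0}\le Cs^{-b}\bar R_y^b\bar R_z^b,\qquad b\in\{d,\beta_0\},\]
where we used $R_y,R_z\ge1$. Conditionally, $K$ is a sum of independent indicators. Its conditional mean $\Lambda$ therefore satisfies
\[\EE K^q\le C_q\,\EE(\Lambda+\Lambda^q),\qquad\Lambda\le Cs^{-b}\sum_{y\ne z\in\eta\cap Q^*}\bar R_y^b\bar R_z^b.\]
Let $Y_b=\sum_{y\in\eta\cap Q^*}\bar R_y^b$. Assign the points to two classes by fair coin tosses, and let $Y',Y''\le Y_b$ be the sums over the classes. They are independent, and the double sum above is the conditional expectation of $4Y'Y''$ given the marked vertices. By Jensen's inequality,
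\begin{equation}\label{eq:decouple}
\EE\Lambda^q\le C_qs^{-bq}(\EE Y_b^q)^2.
\end{equation}
Removing one vertex with the Mecke formula gives
\[\EE Y_b^q=\sum_{j=1}^q\binom{q-1}{j-1}m_j\,\EE Y_b^{q-j},\qquad m_j=t(3s)^d\,\EE\bar R^{bj}.\]
For $b=d$ we have $m_j\le Cs^{dj}$, so $\EE Y_d^q\le C_qs^{dq}$ by induction. For $b=\beta_0$ and $1\le j\le d-1$, the definition of $\varepsilon$ gives
\[m_j\le Cs^{d+\max\{0,\beta_0j-\alpha_0\}}\le Cs^{(\beta_0j-\varepsilon)/2},\]
so $\EE Y_{\beta_0}^q\le Cs^{(\beta_0q-\varepsilon)/2}$ for $1\le q\le d-1$. Inserting these bounds in \eqref{eq:decouple} proves \eqref{eq:moments}.

If $k\le s^{d+\varepsilon/2}$, then $(\omega_s(k)/s)^d\le2^dk^{d-1}s^{\varepsilon/2}$. By the first bound in \eqref{eq:moments},
\[\PP(K\ge k)\,(\omega_s(k)/s)^d\le Cs^{-\varepsilon/2}\le C(sk)^{-\delta},\qquad\delta:=\frac{\varepsilon}{2d+2+\varepsilon}.\]
If $k>s^{d+\varepsilon/2}$, then $s^d/k\le k^{-\varepsilon/(2d+\varepsilon)}$. The second bound, with $q$ large, gives $\PP(K\ge k)\le Ck^{-d-2}$. This is enough, since $\omega_s(k)/s\le2k$ and $k^2\ge sk$.
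\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:network}]
The counting is that of greedy lattice animals \cite{CGGK,Mar}. Fix $s,k,N$, and let $m=\lceil N(sk)^{-\delta/(2d)}/\omega_s(k)\rceil$. Let $B$ be the event that some network of length at most $N$ meets $m$ distinct $s$-cubes of one colour with $K(Q)\ge k$. Outside $B$ the claimed bound holds.

Such a network can be traversed from the origin by a walk of length at most $2N$. List the indices $z_1,\dots,z_m$ of the cubes in the order of their visits, and set $z_0=0$. Then
\[\sum_{i=1}^m\|z_i-z_{i-1}\|\le mx,\qquad x:=\frac{2N}{sm}+\sqrt d\le C\,\frac{\omega_s(k)}s\,(sk)^{\delta/(2d)}.\]
The number of such sequences is at most $e^m\big(\sum_{z\in\Z^d}e^{-\|z\|/x}\big)^m\le(Cx^d)^m$. By independence and Lemma~\ref{lem:tail},
\[\PP(B)\le\big(C(sk)^{-\delta/2}\big)^m\le(sk)^{-\delta m/4}\]
whenever $sk>J_0$, for a suitable $J_0\ge2$. As $\omega_s(k)\le2sk$, we have $m(sk)^2\ge N/2$, and hence $(sk)^m\ge skm\ge\sqrt{N/2}$. Therefore $\PP(B)\le(sk)^{-\delta/8}(N/2)^{-\delta/16}$. This is summable over dyadic $s,k,N$, and the Borel--Cantelli lemma finishes the proof.
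\end{proof}

\subsection{Survival for heavy-tailed marks}

\begin{theorem}[Survival with heavy-tailed marks]\label{thm:survival}
In the setting of Theorem~\ref{thm:A}\,ii), let $t>t_c$. If $\alpha\le d^2$ or $\beta<2d$, then $\lambda_c=0$ almost surely.
\end{theorem}

\begin{remark}
Passing the infection along stars of growing degree is a standard strategy \cite{BBCS,CD}, and for $\alpha<d^2$ the mechanism is the one behind the survival result of \cite{JLM}. At $\alpha=d^2$ it does not suffice by itself. Vertices of degree $k$ are then at distance of order $k$ from each other, while a star transmits along a path only over a small multiple of $k$. We show that the smaller stars on the way make the cost of transmission sublinear in the distance.
\end{remark}

Fix $\lambda>0$. A \emph{star} consists of a centre $z$ and $n$ of its neighbours, called leaves. It is \emph{lit} if at least $\sigma n$ leaves are infected, where $\sigma=(1-e^{-\lambda/2})/4$. The following is a version of the star estimates of \cite{BBCS,CD}.

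\begin{lemma}\label{lem:star}
There is $\nu\in(0,1/8]$, depending only on $\lambda$, such that the following hold for large $n$, in any locally finite graph.
\begin{enumerate}[label=\roman*)]
\item If the star is lit at time $0$, then with probability at least $1-e^{-5\nu n}$ it is lit at time $1$ and $z$ is infected at some time in $[0,1]$.
\item If $z$ is infected at time $0$, the star is lit at time $1$ with probability at least $1/4$.
\item Let $\mathcal A$ be an increasing set of configurations that depends on finitely many vertices. Suppose the process started from $z$ visits $\mathcal A$ by time $e^{\nu n}$ with probability at least $e^{-\nu n}$. Then, started with the star lit, it visits $\mathcal A$ by time $e^{n/2}$ with probability at least $1-2e^{-\nu n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Each of the following steps fails with probability at most $e^{-cn}$, by Chernoff bounds. Call a leaf \emph{stable} if it has no recovery mark in $[0,1]$. There are at least $n/3$ stable leaves, and at least $\sigma n/3$ of them are initially infected. The latter send arrows to $z$ at total rate at least $r=\lambda\sigma n/3$. Let $I\subset[0,1]$ be the set of times at which $z$ is infected through these arrows. The complement of $I$ consists of at most $r/4$ intervals, since each but the first begins with a recovery mark at $z$. Their lengths are dominated by independent exponential variables of rate $r$, so $I$ has length at least $1/2$. Given all this, each stable leaf receives an arrow from $z$ during $I$ independently with probability at least $4\sigma$. Hence the star is lit at time $1$.

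ii) With probability $e^{-1}$ the centre has no recovery mark in $[0,1]$. The same argument then applies with $I=[0,1]$.

iii) Use $\lceil e^{2\nu n}\rceil$ rounds of length $\lceil e^{\nu n}\rceil+1$. Their total length is at most $e^{4\nu n}$. By i), the star is lit at all integer times in this period, except with probability $e^{-\nu n}$. A round that begins with a lit star visits $\mathcal A$ with conditional probability at least $e^{-\nu n}/2$. So the probability that all rounds begin lit and fail is at most $\exp(-e^{\nu n}/2)\le e^{-\nu n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:survival}]
By monotonicity we may take $\varphi=\max\{R_y,R_z\}W_{y,z}$, and assume that $\alpha=d^2$ or $\beta<2d$.

\paragraph{The cost with restricted marks.}
Let $\G_s$ be the subgraph induced by the vertices with $R_y^d\le s$. Fix $s_0$ so that the vertices of $\G_{s_0}$, which we call \emph{base points}, have intensity $t_0>t_c$. From now on, $\cC$ and $\tilde x$ refer to the Gilbert graph of the base points, which is a subgraph of $\G_{s_0}$. For real $s\ge s_0$ and $x,y\in\R^d$, define
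\[\psi_s(x,y):=-\ln\bE\exp\big(-e^{-s}\tau(\tilde x,\tilde y)\big),\]
with the contact process running on $\G_s$. This cost is non-increasing in $s$. It satisfies the triangle inequality, by monotonicity and the strong Markov property. For adjacent vertices, $\bE e^{-\tau}\ge\lambda/(\lambda+2)=:e^{-b}$, so
\begin{equation}\label{eq:costdist}
\psi_s(x,y)\le b\dist_{\G_{s_0}}(\tilde x,\tilde y)\le b\dist_\cC(\tilde x,\tilde y).
\end{equation}
To convert a cost into a probability we use that, for $\theta>0$,
\begin{equation}\label{eq:convert}
\bE e^{-\theta\tau}\ge e^{-h}\quad\Longrightarrow\quad\bP\big(\tau\le(h+1)/\theta\big)\ge e^{-h}-e^{-h-1}\ge e^{-h-1}.
\end{equation}
By invariance under isometries, $\EE\psi_s(x,y)=f_s(\|x-y\|)$ for a function $f_s$. Put $u(s)=f_s(s)/s$. By \eqref{eq:gilbert} and \eqref{eq:costdist}, $u$ is bounded. Since $d\ge2$, two points at distance $L$ can be joined by at most $L/s+2$ steps of length exactly $s$. Thus
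\begin{equation}\label{eq:linear}
f_s(L)\le u(s)(L+2s).
\end{equation}

Let $c_0=\min\{1,t_0\kappa_d/2\}$ and $\nu_0=c_0\nu$. Call $x\in\R^d$ \emph{$k$-regular} if the ball of radius $k^{1/d}$ around $x$ contains $\tilde x$ and at least $c_0k$ base points. This holds with overwhelming probability in $k$. A vertex $z$ with $R_z^d>k\ge s_0$ at a $k$-regular location is adjacent to $\tilde z$, and it is the centre of a star with $\lceil c_0k\rceil$ base points as leaves.

\paragraph{The case $\alpha=d^2$: recurrence.}
We claim that there are $\chi\in(0,1)$ and $H\ge2$ such that for large $s$,
\begin{equation}\label{eq:rec-mark}
u(Hs)\le(1-\chi)\,u(s)+C/s.
\end{equation}
Let $S=Hs$, $k=S/2$ and $a=\min\{1,\nu_0/(4b\rho)\}$, and let $e_1$ be a unit vector. Consider the vertices with $k<R_z^d\le S$ and $\|z\|\le aS/4$. Since $\PP(R^d>k)=k^{-d}$, the probability $p>0$ that one exists does not depend on $S$. If one exists, let $z$ be the one closest to the origin, and put $z'=z+aSe_1$. These choices are independent of $\G_s$.

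We first show that
\begin{equation}\label{eq:ride}
\EE[\psi_S(z,z')\mid z]\le C.
\end{equation}
With overwhelming probability, $z$ is $k$-regular and $\dist_\cC(\tilde z,\tilde z')\le\rho aS$. The complementary event contributes $O(1)$, by \eqref{eq:gilbert}, \eqref{eq:costdist} and the Cauchy--Schwarz inequality. On the good event,
\[\bE e^{-\tau(z,\tilde z')}\ge e^{-b(\rho aS+1)}\ge e^{-\nu_0k/2-b}.\]
By \eqref{eq:convert}, Lemma~\ref{lem:star}\,iii) applies to the star of $z$, with $\mathcal A$ the event that $\tilde z'$ is infected. So, with probability bounded below, $\tilde z$ infects $z$ within one time unit, the star is lit one unit later, and $\tilde z'$ is infected within a further time $e^k$. As $e^k+2\le e^S$, the cost is bounded, which proves \eqref{eq:ride}.

If $z$ exists, we use
\[\psi_S(0,Se_1)\le\psi_s(0,z)+\psi_S(z,z')+\psi_s(z',Se_1),\qquad\|z\|+\|Se_1-z'\|\le(1-a/2)S.\]
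Otherwise we use $\psi_S(0,Se_1)\le\psi_s(0,Se_1)$. Taking expectations with \eqref{eq:linear} and \eqref{eq:ride},
\[f_S(S)\le u(s)\big((1-pa/2)S+4s\big)+C.\]
This is \eqref{eq:rec-mark} with $H=16/(pa)$ and $\chi=pa/4$. Since $u$ is bounded, iteration gives $u(s)\le Cs^{-\varepsilon_1}$ for some $\varepsilon_1>0$. Hence
\begin{equation}\label{eq:case1}
f_s(L)\le Cs^{-\varepsilon_1}(L+2s).
\end{equation}

\paragraph{The case $\beta<2d$: short distances.}
Here we use finitely many levels of the binary hierarchy of long edges from \cite{Bis}. Fix $0<\vartheta'<\vartheta<1$ with $2d(\vartheta-\vartheta')>\beta$. We claim that for every $m\ge0$, uniformly in $\|x-y\|\le L$,
\[\dist_{\G_{s_0}}(\tilde x,\tilde y)\le C_mL^{\vartheta^m}\qquad\text{with overwhelming probability in }L.\]
For $m=0$ this is \eqref{eq:gilbert}. Assume it for $m$. If $\|x-y\|\le3L^\vartheta$, the claim for $m+1$ follows directly. Otherwise, consider the points $v$ of the grid $L^{\vartheta'}\Z^d$ within distance $L^\vartheta$ of $x$ or of $y$. With overwhelming probability they all satisfy $\|\tilde v-v\|<L^{\vartheta'}/2$, so the vertices $\tilde v$ are distinct. This gives at least $cL^{2d(\vartheta-\vartheta')}$ pairs with one vertex near $x$ and one near $y$. Given the base points, each pair independently has an edge mark above $3L$ with probability $(3L)^{-\beta}$. So some pair is adjacent with overwhelming probability. By the induction hypothesis and a union bound, every $\tilde v$ is within graph distance $C_mL^{\vartheta^{m+1}}$ of $\tilde x$ or $\tilde y$, respectively. This proves the claim.

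Together with \eqref{eq:gilbert}, \eqref{eq:costdist} and the Cauchy--Schwarz inequality, the claim gives
\begin{equation}\label{eq:case2}
f_s(L)\le C_\varepsilon(L+1)^\varepsilon\qquad\text{for all }\varepsilon>0,\ s\ge s_0.
\end{equation}

\paragraph{The chain of stars.}
Let $0<\gamma<\min\{1,d^2/\alpha\}$. If $\alpha=d^2$, take $\gamma$ so close to $1$ that $1-\gamma\varepsilon_1/2<\gamma$. Put $k_j=2^{\gamma j}$ and $s_j=\sqrt{k_j}$ for $j\ge1$. By \eqref{eq:case1} or \eqref{eq:case2}, for large $j$,
\[\sup_{L\le3\cdot2^j}f_{s_j}(L)\le C2^{-cj}k_j.\]
Let $z_j$ be the vertex closest to the origin among those with $R_z^d>k_j$. Then
\[\PP(\|z_j\|>2^j)=\exp\big(-t\kappa_d2^{j(d-\gamma\alpha/d)}\big),\]
which is summable. The pair $(z_j,z_{j+1})$ is independent of $\G_{s_j}$. By Markov's inequality and the Borel--Cantelli lemma, almost surely, for all large $j$ the point $z_j$ is $k_j$-regular and
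\[\psi_{s_j}(z_j,z_{j+1})\le\nu_0k_j/2.\]

Fix such a graph, and let $S_j$ be a star with centre $z_j$ and $\lceil c_0k_j\rceil$ leaves. Started from $z_j$, the infection can pass to $\tilde z_j$, then to $\tilde z_{j+1}$, then to $z_{j+1}$, and then light $S_{j+1}$. By \eqref{eq:convert} and Lemma~\ref{lem:star}\,ii), this happens within time $3+e^{s_j}(\nu_0k_j/2+1)$ with probability at least $ce^{-\nu_0k_j/2}$. So Lemma~\ref{lem:star}\,iii) applies for large $j$. Combined with part i), it shows that once $S_j$ is lit, $S_{j+1}$ is lit at least one time unit later with probability at least $1-3e^{-\nu_0k_j}$. The product of these probabilities over large $j$ is positive. Hence the infection started from $z_j$ survives with positive probability when $j$ is large. Letting $\lambda$ run through a sequence tending to zero completes the proof.
\end{proof}

\section{The contact process on general graphs}\label{sec:general}

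\subsection{Extinction time and subtrees}

We now prove Theorem~\ref{thm:B}. Multiple edges are allowed. Each of them carries its own arrows, and subtrees with different edge sets are counted separately.

\begin{remark}
If the graph is a tree, the bound follows by iterating the recursion of \cite{BNNS}. The reversible process in which only leaves recover was studied on regular trees by Puha \cite{Puha}. What we add is that this process can be run on the subtrees of an arbitrary graph, by remembering the edge through which each vertex entered. It remains reversible and still dominates the infection, however many cycles there are.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
First let the graph be finite. From the graphical construction we define a process $T_h$ of subtrees rooted at $o$, with $T_0=\{o\}$, by the following rules.
\begin{enumerate}[label=\roman*)]
\item At an arrow from a vertex of the tree to a vertex outside it, add that vertex and the edge carrying the arrow.
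\item At a recovery mark on a leaf other than $o$, remove the leaf and its edge.
\item At a recovery mark on $o$ while the tree equals $\{o\}$, move to the state $\emptyset$.
\end{enumerate}
All other arrows and marks are ignored. Every infected vertex belongs to $T_h$. Indeed, an arrow from an infected vertex starts in the tree, so its target is in the tree afterwards, and a vertex leaves the tree only at a moment when it recovers. Thus $\zeta_o$ is at most the hitting time of $\emptyset$.

Add a transition from $\emptyset$ to $\{o\}$ at rate $1$. We obtain an irreducible finite Markov chain. Each addition of a leaf has rate $\lambda$, and the reverse move has rate $1$. So the chain is reversible with respect to
\[\pi(\emptyset)=1,\qquad\pi(T)=\lambda^{|T|-1},\]
where $|T|$ is the number of vertices. The stationary probability of $\emptyset$ is therefore $1/(1+Z_o(\lambda))$. It also equals $1/(1+m)$, where $m$ is the mean hitting time of $\emptyset$ from $\{o\}$, because stays at $\emptyset$ have mean length $1$. Hence $m=Z_o(\lambda)$.

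For an infinite graph, take an increasing sequence of finite subgraphs exhausting it. Infection paths use finitely many arrows, so the extinction times increase to $\zeta_o$. The bound follows by monotone convergence.

For the last statement, fix an order of the edges at every vertex. Explore a subtree with $n$ vertices breadth-first from $o$. At each of its vertices, write one bit for each incident edge of the graph, with a $1$ if it is a tree edge leading to a child. For large $n$ this word has length at most $Mn$. Padded with zeros to length $\lfloor Mn\rfloor$, it contains $n-1$ ones and determines the subtree. Therefore
\[a_n(o)\le\binom{\lfloor Mn\rfloor}{n-1}\le\frac{(Mn)^{n-1}}{(n-1)!}\le e\,(eM)^{n-1}.\qedhere\]
\end{proof}

\subsection{The uniform infinite planar triangulation}

Let $N_n$ be the number of loopless triangulations of the sphere with $n$ vertices, rooted at a directed edge. Then $N_{n+1}/N_n\to27/2$, and the uniform triangulation converges locally to the uniform infinite planar triangulation of type II; see \cite{AS}. Its degrees are unbounded, and we are not aware of an earlier proof of the following.

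\begin{theorem}[Extinction on the planar triangulation]
On the uniform infinite planar triangulation of type II, $\lambda_c\ge1/54$ almost surely.
\end{theorem}

\begin{proof}
Let $b_k$ be the number of subtrees with $k$ edges that contain the root edge $(o,o')$. In a triangulation with $n$ vertices, cut the sphere open along such a subtree, as in \cite{FS}. This creates a face bounded by a simple cycle of length $2k$. Place a new vertex in this face and join it to all vertices of the cycle. The result is a loopless triangulation with $n+k$ vertices. Root it at the edge from the new vertex to the copy of $o$ on the left of the old root edge.

This rooted triangulation, together with the shape of the subtree as a rooted plane tree, determines the original pair. There are at most $4^k$ shapes, so the mean of $b_k$ is at most $4^kN_{n+k}/N_n$. Since $b_k$ depends on a bounded neighbourhood of the root, Fatou's lemma gives $\EE b_k\le54^k$ in the limit. So $\sum_kb_k\lambda^k<\infty$ almost surely for $\lambda<1/54$.

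A subtree containing $o$ can be made to contain the root edge: add that edge if necessary, and if this closes a cycle, delete the other edge of the cycle at $o$. This map is at most $(\deg o+1)$-to-one and adds at most one edge. Hence $Z_o(\lambda)<\infty$, and Theorem~\ref{thm:B} gives extinction from $o$. As the graph is connected, the infection dies out from every vertex.
\end{proof}

\section{Discussion}\label{sec:discussion}

Long edges alone never remove the subcritical phase (Theorem~\ref{thm:soft}). Hubs alone remove it only for $\alpha\le d^2$. Together they do much more: for $\beta<2d$, marks with any polynomial tail give $\lambda_c=0$ (Theorem~\ref{thm:survival}).

Some cases are not covered. The survival result assumes $t>t_c$, although $\G$ may percolate at smaller intensities. The assumption is used only to obtain a subgraph satisfying \eqref{eq:gilbert}. The boundary $\beta=2d$ with $\alpha>d^2$ remains open, and we expect the answer there to depend on $t$. For $\beta<2d$, Theorems~\ref{thm:light} and~\ref{thm:survival} leave open the mark distributions between polynomial and exponential tails. Lastly, we do not claim that the factor $1/e$ in Theorem~\ref{thm:A}\,i) is optimal.

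\end{document}
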